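\documentclass[12pt]{article}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{proposition}[definition]{Proposition}

\newcommand{\F}{\mathbb F}
\newcommand{\Oq}{\mathcal O_q}
\newcommand{\End}{{\rm End}}

\begin{document}

\title{\bf Twisting and classifying modules for the $q$-Onsager algebra
$\mathcal O_q$ \\ without diagonalizability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The $q$-Onsager algebra $\Oq$ has generators $A$, $A^*$ and a Lusztig
automorphism $L$. For a finite-dimensional irreducible $\Oq$-module with $A$,
$A^*$ diagonalizable, P.~Terwilliger showed that $L$ acts as conjugation by a
polynomial $H$ in $A$, and he related $A$, $A^*$, $L^{\pm1}(A^*)$ through eight
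equitable triples. We prove that such an $H$ exists on every
finite-dimensional $\Oq$-module. We then obtain the eight equitable triples on
every finite-dimensional irreducible module, with canonical flags in place of
the eigenspaces. The added generality is real: contrary to an assertion in the
literature, $A$ and $A^*$ need not be diagonalizable on an irreducible module.
We accordingly complete the classification of the finite-dimensional
irreducible $\Oq$-modules, over an algebraically closed field and for $q$ not a
root of unity. They correspond bijectively to the triples $(\alpha,\alpha^*,P)$,
where $\alpha,\alpha^*$ are scalars and $P(\lambda)$ is a monic polynomial
coprime to $\lambda^2-\alpha\alpha^*\lambda+\alpha^2+\alpha^{*2}-4$.
\end{abstract}

\section{Introduction}

The subject of this paper is the finite-dimensional modules for the
$q$-Onsager algebra. We start with our conventions. Vector spaces and algebras
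are over a field $\F$, of any characteristic. Algebras are associative and
unital. The scalar $q\in\F$ is nonzero and is not a root of unity; in particular
$\F$ is infinite. We write
\begin{gather*}
[n]_q=\frac{q^n-q^{-n}}{q-q^{-1}},\qquad (z;w)_n=\prod_{j=0}^{n-1}(1-zw^j),\\
[X,Y]=XY-YX,\qquad [X,Y]_q=qXY-q^{-1}YX.
\end{gather*}

\begin{definition}\rm (See \cite[Definition~1.1]{twist}.)
The {\it $q$-Onsager algebra} $\Oq$ has generators $A$, $A^*$, subject to the
{\it $q$-Dolan/Grady relations}
\begin{align}
[A,[A,[A,A^*]_q]_{q^{-1}}]&=(q^2-q^{-2})^2[A^*,A],\label{DG1}\\
[A^*,[A^*,[A^*,A]_q]_{q^{-1}}]&=(q^2-q^{-2})^2[A,A^*].\label{DG2}
\end{align}
\end{definition}

\begin{lemma}{\rm (Baseilhac and Kolb \cite[Section~2]{BK}.)}
The algebra $\Oq$ has an automorphism $L$, called the Lusztig automorphism, with
\[
L(A)=A,\qquad L(A^*)=A^*+\frac{[A,[A,A^*]_q]}{(q-q^{-1})(q^2-q^{-2})}.
\]
\end{lemma}

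\noindent
Let $V$ be a finite-dimensional irreducible $\Oq$-module, and suppose for the
moment that $A$, $A^*$ are diagonalizable on $V$. They then form a tridiagonal
pair of $q$-Racah type. Building on \cite{terL}, Terwilliger \cite{twist} gave a
polynomial $H$ in $A$ with $L(X)=H^{-1}XH$ on $V$ for $X\in\Oq$. His main
results \cite[Theorems~8.1--8.4]{twist} compare the eigenspaces of $A$, $A^*$,
$L^{\pm1}(A^*)$ by means of eight {\it equitable triples}. These are triples
$X,Y,Z$ of invertible maps with
\[
[X,Y]_q=[Y,Z]_q=[Z,X]_q=(q-q^{-1})I.
\]
In the sequel \cite{tet} he used a square root of $H$ to make $V$ a module for
the $q$-tetrahedron algebra $\boxtimes_q$. All of these constructions begin
with the eigenspace decompositions. In a related direction, Wang and Zhang
\cite{WZ} constructed braid group operators on the integrable modules for
$\imath$quantum groups.
\medskip

\noindent
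Ito and Terwilliger \cite{aug} classified the above modules $V$ over
$\mathbb C$. Proposition~1.7 of \cite{aug} (arXiv numbering) asserts that
diagonalizability follows from irreducibility, and their result is therefore
quoted as a classification of all finite-dimensional irreducible
$\Oq$-modules; see \cite{ITsum} and \cite[Section~1.1]{BG}. That proposition is
incorrect. The matrices
\begin{equation}\label{example}
A=\begin{pmatrix}q+q^{-1}&0\\1&q+q^{-1}\end{pmatrix},\qquad
A^*=\begin{pmatrix}q+q^{-1}&1\\0&q+q^{-1}\end{pmatrix}
\end{equation}
satisfy (\ref{DG1}), (\ref{DG2}) and have no common eigenvector. The gap in the
proof is that the cubic in (\ref{cubic}) below can have a repeated root.
Examples like (\ref{example}) are implicit in Huang's classification
\cite{Huang} for the universal Askey-Wilson algebra, whose modules pull back to
$\Oq$.
\medskip

\noindent We obtain the following results.
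\begin{enumerate}
\item[(i)] On every finite-dimensional $\Oq$-module, $L$ acts as conjugation by
a polynomial in $A$ (Theorem~\ref{thm:twist}). Neither irreducibility nor
diagonalizability is needed.
\item[(ii)] Theorems 8.1--8.4 of \cite{twist}, phrased in terms of flags, hold
for every finite-dimensional irreducible module such that $\F$ contains the
eigenvalues of $A$, $A^*$ (Theorem~\ref{thm:main} and
Corollary~\ref{cor:field}). Outside characteristic 2, the $\boxtimes_q$-action
of \cite{tet} extends as well (Theorem~\ref{thm:tet}).
\item[(iii)] For algebraically closed $\F$, we classify all finite-dimensional
irreducible $\Oq$-modules and determine those on which $A$ or $A^*$ fails to be
diagonalizable (Theorem~\ref{thm:class}).
\end{enumerate}
We prove (i) by interpolation on a conic. For (ii) and (iii), the key step is
to show that every irreducible module has a split decomposition. A
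one-parameter deformation from \cite{aug} then exhibits the module as a
specialization of tridiagonal pairs, and we carry the known identities along
this deformation. Some maps in \cite{twist} are defined by quotients whose
denominator may now vanish; we define them instead through the double lowering
operator $\psi$ of Bockting-Conrad \cite{BC}.
\medskip

\noindent
Here is an outline. Section 2 restates the $q$-Dolan/Grady relations in terms of
polynomials, and Section 3 proves (i). Section 4 constructs the flags and the
split decomposition. Section 5 describes the deformation. Sections 6 and 7
apply it to the maps of \cite{twist} and to the Drinfel'd polynomial.
Section 8 contains (ii) and (iii).

\section{The $q$-Dolan/Grady relations and a cubic polynomial}

Let $V$ be any finite-dimensional $\Oq$-module. We view $\End(V)$ as a module
for the polynomial algebra $\F[x,y]$, with $x\cdot X=AX$ and $y\cdot X=XA$.
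Define
\[
C=(qx-q^{-1}y)(q^{-1}x-qy)+(q^2-q^{-2})^2,\qquad \Omega=(x-y)C.
\]
Relation (\ref{DG1}) says that $\Omega\cdot A^*=0$. For nonzero $z$ and
$i\in\mathbb Z$ put
\[
\vartheta_i=\vartheta_i(z)=zq^{-2i}+z^{-1}q^{2i}.
\]
This sequence takes each value at most twice. We have
$\vartheta_{i-1}+\vartheta_{i+1}=(q^2+q^{-2})\vartheta_i$ and
$\vartheta_{i-1}\vartheta_{i+1}=\vartheta_i^2+(q^2-q^{-2})^2$, so
\begin{equation}\label{cubic}
\Omega(x,\vartheta_i)=(x-\vartheta_{i-1})(x-\vartheta_i)(x-\vartheta_{i+1}).
\end{equation}
The next lemma allows repetitions among the $\vartheta_j$.

\begin{lemma}\label{lem:ideal}
For $0\ne z\in\F$ and $i\ge0$, the polynomial
$\prod_{j=-1}^{i+1}(x-\vartheta_j)$ lies in the ideal of $\F[x,y]$ generated by
$\Omega$ and $\prod_{j=0}^{i}(y-\vartheta_j)$.
\end{lemma}
\begin{proof}
It suffices to prove this over $\Gamma=\F[z^{\pm1}]$ with $z$ an indeterminate.
The second generator is a monic polynomial in $y$, and $\Omega$ is monic in $x$.
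So the quotient of $\Gamma[x,y]$ by the ideal is a free $\Gamma$-module, and it
embeds in its scalar extension to $\F(z)$. Over $\F(z)$ the $\vartheta_j$ are
distinct, so this extension is
$\prod_{j=0}^i\F(z)[x]/(\Omega(x,\vartheta_j))$. By (\ref{cubic}), the given
polynomial vanishes in each factor.
\end{proof}

\noindent
Turning to $L$, we have $L(A^*)=T\cdot A^*$, where
\[
T=1+\frac{(x-y)(qx-q^{-1}y)}{(q-q^{-1})(q^2-q^{-2})}.
\]

\begin{lemma}\label{lem:conic}
The algebra homomorphism $\pi:\F[x,y]\to\F[u^{\pm1}]$ given by
$x\mapsto u+u^{-1}$, $y\mapsto q^{-2}u+q^2u^{-1}$ is surjective with kernel
$(C)$. Moreover $\pi(x-y)\neq0$ and $\pi(T)=q^{-2}u^2$.
\end{lemma}
\begin{proof}
The independent linear forms $qx-q^{-1}y$ and $q^{-1}x-qy$ are sent to
$q^{-1}(q^2-q^{-2})u$ and $-q(q^2-q^{-2})u^{-1}$. This gives the first
assertion. For the rest, use $\pi(x-y)=(q-q^{-1})(q^{-1}u-qu^{-1})$.
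\end{proof}

\section{The Lusztig automorphism on an arbitrary finite-dimensional module}

In this section we construct $H$ by prescribing its expansion near each
eigenvalue of $A$. The following monomials provide the expansions.

\begin{lemma}\label{lem:germs}
There exist nonzero monomials $g_p\in\F[u^{\pm1}]$, indexed by $p\in\F^\times$,
such that $g_p=1$ if $p^2=1$, and
\begin{equation}\label{germs}
g_{p^{-1}}(u)=g_p(u^{-1}),\qquad g_{q^{-2}p}(q^{-2}u)=q^{-2}u^2g_p(u).
\end{equation}
\end{lemma}
\begin{proof}
We first define $n:\F^\times\to\mathbb Z$ with $n(p^{-1})=-n(p)$ and
$n(q^2p)=n(p)+2$. If $p^2=q^{2k}$ with $k\in\mathbb Z$, put $n(p)=k$. The other
elements of $\F^\times$ form a union of cosets of $q^{2\mathbb Z}$, and
inversion pairs these cosets without fixing any. For each pair choose $p_0$ in
one of the two cosets, and put $n(p_0^{\pm1}q^{2k})=2k$. Now set
$g_p=q^{\lfloor n(p)^2/2\rfloor}u^{-n(p)}$. The first equation in (\ref{germs})
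is clear, and the second follows from
$\lfloor(n-2)^2/2\rfloor=\lfloor n^2/2\rfloor-2n+2$.
\end{proof}

\begin{theorem}\label{thm:twist}
For every finite-dimensional $\Oq$-module $V$ there exists $h\in\F[x]$ such that
$H=h(A)$ is invertible on $V$, and $L(X)=H^{-1}XH$ on $V$ for all $X\in\Oq$.
In particular, $V$ is isomorphic to its twists via $L^{\pm1}$.
\end{theorem}
\begin{proof}
Since $h(A)$ commutes with $A=L(A)$, we need an invertible $h(A)$ with
\begin{equation}\label{goal}
A^*h(A)=h(A)L(A^*).
\end{equation}
First assume that $\F$ is algebraically closed. Let $f$ be the characteristic
polynomial of $A$ on $V$, and put $e=\pi\bigl((x-y)f(x)\bigr)\ne0$. Let $m\ge1$
bound the multiplicities of the roots of $e$ in $\F^\times$. Choose a finite set
$S\subseteq\F^\times$ that is closed under inversion and contains $p$ and
$q^{-2}p$ for each such root $p$. We claim that some $h\in\F[x]$ satisfies
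\begin{equation}\label{interp}
h(u+u^{-1})\equiv g_p(u)\pmod{(u-p)^m}\qquad(p\in S).
\end{equation}
Note that $u+u^{-1}-p-p^{-1}=u^{-1}(u-p)(u-p^{-1})$. If $p^2\ne1$, it follows
that $x\mapsto u+u^{-1}$ induces an isomorphism
\[
\F[x]/(x-p-p^{-1})^m\to\F[u^{\pm1}]/(u-p)^m.
\]
So the condition at $p$ prescribes $h$ modulo $(x-p-p^{-1})^m$. By
(\ref{germs}), it is equivalent to the condition at $p^{-1}$. If $p^2=1$, the
condition at $p$ holds as soon as $h\equiv1$ modulo $(x-p-p^{-1})^m$. Distinct
sets $\{p,p^{-1}\}$ give distinct scalars $p+p^{-1}$, so the claim follows from
the Chinese remainder theorem.

Put $\Delta=h(y)-h(x)T$. For a root $p$ of $e$, Lemma~\ref{lem:conic} and
(\ref{germs}), (\ref{interp}) give
\[
\pi(\Delta)\equiv g_{q^{-2}p}(q^{-2}u)-q^{-2}u^2g_p(u)=0\pmod{(u-p)^m}.
\]
Hence $e$ divides $\pi(\Delta)$. Since $T(x,x)=1$, we have
$\Delta=(x-y)\Delta_1$ with $\Delta_1\in\F[x,y]$. Cancelling $\pi(x-y)$, we see
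that $\pi(f(x))$ divides $\pi(\Delta_1)$. Thus $\Delta_1\in(C,f(x))$ and
$\Delta\in(\Omega,f(x))$. Therefore $\Delta\cdot A^*=0$, which is (\ref{goal}).
Each eigenvalue of $A$ equals $p+p^{-1}$ for some root $p$ of $e$, and
$h(p+p^{-1})=g_p(p)\ne0$. So $h(A)$ is invertible.

Now let $\F$ be arbitrary. The solutions $h$ of (\ref{goal}) with degree less
than $\dim V$ form the solution space of a linear system over $\F$. On this
space $\det h(A)$ is a polynomial, and it is nonzero by the result over the
algebraic closure. As $\F$ is infinite, it takes a nonzero value at an
$\F$-point.
\end{proof}

\section{Some flags}

From now on $\F$ is algebraically closed, except in Corollary~\ref{cor:field}.
In this section we introduce our substitute for the eigenspace decompositions.

\begin{definition}\rm
Let $V$ be a nonzero finite-dimensional $\Oq$-module. An {\it $A$-filtration
with parameter $z$} is an increasing sequence $\{F_i\}_{i\in\mathbb Z}$ of
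subspaces, equal to $0$ for small $i$ and to $V$ for large $i$, such that
\[
(A-\vartheta_i(z)I)F_i\subseteq F_{i-1},\qquad A^*F_i\subseteq F_{i+1}
\qquad(i\in\mathbb Z).
\]
Let $r$ be minimal with $F_r\ne0$, and $s$ minimal with $F_s=V$. We call
$[r,s]$ the {\it support} and $s-r$ the {\it length}. An $A$-filtration with
support $[0,d]$ and parameter $cq^d$ is called an {\it $A$-flag of type $c$}.
Exchanging $A$ and $A^*$, we get the {\it $A^*$-filtrations} and
{\it $A^*$-flags}.
\end{definition}

\noindent
A shift of the index turns any $A$-filtration into an $A$-flag. For the
remainder of the paper, $V$ is a finite-dimensional irreducible $\Oq$-module
unless we say otherwise.

\begin{lemma}\label{lem:exist}
The module $V$ has an $A$-flag and an $A^*$-flag.
\end{lemma}
\begin{proof}
Choose $z$ so that $\vartheta_0(z)$ is an eigenvalue of $A$. Only finitely many
$i$ make $\vartheta_i(z)$ an eigenvalue. So after multiplying $z$ by a power of
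$q^2$, we may assume that $\vartheta_0$ is an eigenvalue and $\vartheta_{-1}$ is
not. Put $F_i=\ker\prod_{j=0}^i(A-\vartheta_jI)$ for $i\ge0$, and $F_i=0$ for
$i<0$. Then $F_0\neq0$ and $(A-\vartheta_iI)F_i\subseteq F_{i-1}$.

Let $i\ge0$. In the $\F[x,y]$-module ${\rm Hom}(F_i,V)$, the restriction of
$A^*$ is annihilated by $\Omega$ and by $\prod_{j=0}^i(y-\vartheta_j)$. By
Lemma~\ref{lem:ideal},
\[
\prod_{j=-1}^{i+1}(A-\vartheta_jI)\,A^*F_i=0.
\]
The factor $A-\vartheta_{-1}I$ is invertible, so $A^*F_i\subseteq F_{i+1}$. The
union of the $F_i$ is now a nonzero submodule, and hence equals $V$. The
argument for $A^*$ is the same.
\end{proof}

\noindent
Given $d\ge0$ and nonzero $a,b\in\F$, we put
\begin{equation}\label{theta}
\theta_i=aq^{d-2i}+a^{-1}q^{2i-d},\qquad
\theta^*_i=bq^{d-2i}+b^{-1}q^{2i-d}\qquad(i\in\mathbb Z),
\end{equation}
and $\tau_i(x)=\prod_{j=0}^{i-1}(x-\theta_j)$ for $i\geq 0$. Observe that
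\begin{equation}\label{diff}
\theta_i-\theta_j=(q^{j-i}-q^{i-j})(aq^{d-i-j}-a^{-1}q^{i+j-d}).
\end{equation}

\begin{definition}\rm
Let $A,A^*$ be linear maps on a vector space that is a direct sum of nonzero
subspaces $U_0,\ldots,U_d$. Put $U_{-1}=U_{d+1}=0$. This decomposition is
{\it $(a,b)$-split} whenever
\[
(A-\theta_iI)U_i\subseteq U_{i+1},\qquad
(A^*-\theta^*_iI)U_i\subseteq U_{i-1}\qquad(0\le i\le d).
\]
\end{definition}

\noindent
For an $(a,b)$-split decomposition of an $\Oq$-module, the sums
$U_0+\cdots+U_i$ form an $A^*$-flag of type $b$, and the sums
$U_d+\cdots+U_{d-i}$ form an $A$-flag of type $a^{-1}$. For irreducible modules
there is a converse. Its proof adapts the argument for tridiagonal pairs in
\cite[Section~4]{ITT}.

\begin{proposition}\label{prop:split}
All $A$-filtrations and $A^*$-filtrations of $V$ have the same length $d$. Let
$\bar F$ be an $A$-flag of type $a^{-1}$ and $G$ an $A^*$-flag of type $b$. Then
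the subspaces $U_i=G_i\cap\bar F_{d-i}$ $(0\le i\le d)$ form an $(a,b)$-split
decomposition of $V$, and
\begin{equation}\label{sums}
G_i=U_0+\cdots+U_i,\qquad \bar F_i=U_d+\cdots+U_{d-i}.
\end{equation}
\end{proposition}
\begin{proof}
Let $\bar F$, $G$ have lengths $d$, $\delta$ and parameters $z$, $z^*$. For all
$i,j$,
\begin{equation}\label{move}
\begin{split}
(A-\vartheta_j(z)I)(G_i\cap\bar F_j)&\subseteq G_{i+1}\cap\bar F_{j-1},\\
(A^*-\vartheta_i(z^*)I)(G_i\cap\bar F_j)&\subseteq G_{i-1}\cap\bar F_{j+1}.
\end{split}
\end{equation}
So $S_k=\sum_{i+j=k}G_i\cap\bar F_j$ is a submodule. For $k<d$ we have
$S_k\subseteq\bar F_k\ne V$, so $S_k=0$. Also $S_d\supseteq G_0\ne0$, so
$S_d=V$. Thus $d$ is the least $k$ with $S_k\ne0$. By symmetry so is $\delta$,
and $d=\delta$. This proves the first assertion.

We have $U_0+\cdots+U_{i-1}\subseteq G_{i-1}$ and
$U_i+\cdots+U_d\subseteq\bar F_{d-i}$. The two left-hand sides span $S_d=V$,
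while $G_{i-1}\cap\bar F_{d-i}\subseteq S_{d-1}=0$. Hence both inclusions are
equalities, and the sum of the $U_i$ is direct. The spaces $U_0=G_0$ and
$U_d=\bar F_0$ are nonzero. If $U_i=0$ with $0<i<d$, then $G_{i-1}=G_i$ would be
a nonzero proper submodule. Finally, the decomposition is $(a,b)$-split by
(\ref{move}).
\end{proof}

\noindent
We call $d$ the {\it diameter} of $V$. It is zero exactly when $\dim V=1$. We
call $(a,b)$ {\it admissible} whenever $V$ has an $(a,b)$-split decomposition.
Admissible pairs exist by Lemma~\ref{lem:exist} and
Proposition~\ref{prop:split}.

\begin{lemma}\label{lem:unique}
The module $V$ has at most one $A$-flag and at most one $A^*$-flag of each type.
Hence an admissible pair determines its split decomposition.
\end{lemma}
\begin{proof}
Fix an $A^*$-flag $G$. By (\ref{sums}), every $A$-flag $F$ satisfies
$\dim F_i=\dim V-\dim G_{d-i-1}$. Let $F$, $F'$ be $A$-flags of the same type.
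Then $\{F_i\cap F'_i\}$ is an $A$-filtration with support contained in $[0,d]$.
Its length is $d$, so it is an $A$-flag. Comparing dimensions gives
$F_i=F_i\cap F_i'=F'_i$. The argument for $A^*$ is the same.
\end{proof}

\begin{definition}\label{def:edge}\rm
Let $X\in\End(V)$ be diagonalizable with eigenvalues $q^{d-2i}$ and
corresponding eigenspaces $W_i$ $(0\le i\le d)$. We write
$X=\langle E,E'\rangle$, where $E$, $E'$ are the flags
\[
E_i=W_0+\cdots+W_i,\qquad E'_i=W_d+\cdots+W_{d-i}.
\]
Two flags that arise in this way are called {\it opposite}.
\end{definition}

\noindent
The flags determine $X$, because $W_i=E_i\cap E'_{d-i}$. Also
$X^{-1}=\langle E',E\rangle$.

\section{A deformation to tridiagonal pairs}

Consider any pair of maps $A,A^*$ with an $(a,b)$-split decomposition
$\{U_i\}_{i=0}^d$. Let $K$ act on $U_i$ as $q^{d-2i}$, and put
\[
R=A-aK-a^{-1}K^{-1},\qquad R^*=A^*-bK-b^{-1}K^{-1}.
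\]
Then $RU_i\subseteq U_{i+1}$ and $R^*U_i\subseteq U_{i-1}$. For $0\ne t\in\F$
define
\[
A_t=R+atK+a^{-1}t^{-1}K^{-1},\qquad A^*_t=R^*+bt^{-1}K+b^{-1}tK^{-1}.
\]
For $A_t,A_t^*$ the same decomposition is $(at,bt^{-1})$-split, with the same
maps $K$, $R$, $R^*$. We write $\theta_i(t)$, $\theta^*_i(t)$ for the
corresponding scalars (\ref{theta}). Over $\mathbb C$, the following lemma is in
\cite[Sections~1.1, 1.2]{aug}. We include a proof that works over $\F$.

\begin{lemma}\label{lem:deform}
If $A,A^*$ satisfy the $q$-Dolan/Grady relations, then so do $A_t,A^*_t$.
\end{lemma}
\begin{proof}
For a polynomial $f$, the component of $f(A)$ from $U_j$ to $U_{j+k}$ is
$f[\theta_j,\ldots,\theta_{j+k}]R^k$. Here the brackets denote a divided
difference, which is a polynomial in its nodes. So on $U_i$,
\begin{align*}
\Omega\cdot A^*={}&\sum_{k,l\ge0}
\Omega[\theta_{i+l-1},\ldots,\theta_{i+l+k-1};\,\theta_i,\ldots,\theta_{i+l}]\,
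R^kR^*R^l\\
&+\sum_{k,l\ge0}
\Omega[\theta_{i+l},\ldots,\theta_{i+l+k};\,\theta_i,\ldots,\theta_{i+l}]\,
\theta^*_{i+l}R^{k+l},
\end{align*}
with divided differences in $x$ and in $y$. To evaluate the coefficients we may
treat $a$ as an indeterminate, so that the $\theta_j$ are distinct. The terms
with $k+l>3$ vanish since $\Omega$ is cubic. By (\ref{cubic}),
$\Omega(\theta_j,\theta_{j'})=0$ for $|j-j'|\le1$. This removes the terms with
$k+l\le2$ from the first sum, and those with $k+l\le1$ from the second. In the
second sum, the terms with $k+l=3$ contribute
$(\theta^*_i-[3]_q\theta^*_{i+1}+[3]_q\theta^*_{i+2}-\theta^*_{i+3})R^3=0$. The
terms with $k+l=2$ involve just one nonzero value of $\Omega$, namely
\[
\Omega(\theta_{i+2},\theta_i)=[3]_q(\theta_{i+1}-\theta_i)
(\theta_{i+2}-\theta_i)(\theta_{i+2}-\theta_{i+1}).
\]
Collecting terms, we find that on $U_i$,
\begin{equation}\label{serre}
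\Omega\cdot A^*=R^3R^*-[3]_qR^2R^*R+[3]_qRR^*R^2-R^*R^3
+[3]_q(\kappa_{i+1}-\kappa_i)R^2,
\end{equation}
where $\kappa_i=(\theta_{i+1}-\theta_i)(\theta^*_{i+1}-\theta^*_i)$. By
(\ref{diff}),
\[
\kappa_i=(q-q^{-1})^2\bigl(abq^{2d-4i-2}+a^{-1}b^{-1}q^{4i+2-2d}
-ab^{-1}-a^{-1}b\bigr).
\]
So $\kappa_{i+1}-\kappa_i$ depends on $a,b$ only through $ab$, and
(\ref{serre}) is unchanged by the deformation. This takes care of (\ref{DG1}).
For (\ref{DG2}), exchange $A,A^*$ and reverse the decomposition; this replaces
$(a,b)$ by $(b^{-1},a^{-1})$.
\end{proof}

\noindent
For $d=1$ the right-hand side of (\ref{serre}) is zero. Taking $a=b=1$, this
confirms the example (\ref{example}).
\medskip

\noindent
We return to the irreducible module $V$. Until further notice assume $d\ge1$,
and fix an admissible pair $(a,b)$ together with $\bar F$, $G$,
$\{U_i\}_{i=0}^d$ as in Proposition~\ref{prop:split}. Thus
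$K=\langle G,\bar F\rangle$.

Recall that a {\it tridiagonal pair} consists of two diagonalizable maps that
act irreducibly, each being block tridiagonal with respect to some ordering of
the eigenspaces of the other \cite[Definition~1.1]{ITT}. We say that it has
{\it parameters $(a,b)$} whenever these orderings $\{V_i\}_{i=0}^d$,
$\{V^*_i\}_{i=0}^d$ have eigenvalues (\ref{theta}). Such a pair satisfies
(\ref{DG1}), (\ref{DG2}) by (\ref{cubic}). By \cite[Theorem~4.6]{ITT}, the
subspaces
\[
(V^*_0+\cdots+V^*_i)\cap(V_i+\cdots+V_d),\qquad
(V^*_0+\cdots+V^*_i)\cap(V_0+\cdots+V_{d-i})
\]
form an $(a,b)$-split and an $(a^{-1},b)$-split decomposition, respectively.
They are called the {\it first} and {\it second} split decomposition.

\begin{lemma}\label{lem:generic}
For all but finitely many $t$, the maps $A_t,A^*_t$ form a tridiagonal pair
with parameters $(at,bt^{-1})$ and first split decomposition $\{U_i\}_{i=0}^d$.
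\end{lemma}
\begin{proof}
By Burnside's theorem, some words in $A,A^*$ form a basis of $\End(V)$. With
respect to this basis, the determinant of the same words in $A_t,A^*_t$ is a
Laurent polynomial in $t$ that is nonzero at $t=1$. Exclude its roots; then
$A_t,A^*_t$ act irreducibly. Exclude also the finitely many $t$ that give a
repetition in $\{\theta_i(t)\}_{i=-1}^{d+1}$ or in
$\{\theta^*_i(t)\}_{i=-1}^{d+1}$.

The maps $A_t$, $A^*_t$ are now block triangular with distinct scalar diagonal
blocks. So they are diagonalizable, and their eigenspaces satisfy
$V^*_0+\cdots+V^*_i=U_0+\cdots+U_i$ and $V_i+\cdots+V_d=U_i+\cdots+U_d$. By
(\ref{cubic}), $\Omega(\theta_i(t),\theta_j(t))\ne0$ for $0\le i,j\le d$ with
$|i-j|>1$. By Lemma~\ref{lem:deform}, the component of $A_t^*$ from $V_j$ to
$V_i$ is therefore zero. The same holds with $A_t$, $A_t^*$ exchanged.
\end{proof}

\noindent
We call these $t$ {\it generic}. An identity between Laurent polynomials in $t$
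that holds for generic $t$ also holds at $t=1$. We refer to this step as
{\it specialization}.

\section{The maps $B$, $M$, $N$, $H$}

We keep the notation of Section 5. We will use the following result of
Bockting-Conrad.

\begin{lemma}\label{lem:psi}
{\rm (See \cite[Section~5 and Theorem~9.8]{BC}.)}
For a tridiagonal pair with parameters $(a,b)$ and first split decomposition
$\{U_i\}_{i=0}^d$, there is a unique linear map $\psi$ such that
\begin{equation}\label{psi}
\psi U_i\subseteq U_{i-1}\quad(0\le i\le d),\qquad
\psi R-R\psi=(q-q^{-1})(K-K^{-1}).
\end{equation}
The map $(I-aq\psi)(I-a^{-1}q\psi)^{-1}K$ acts as $q^{d-2i}$ on component $i$ of
the second split decomposition.
\end{lemma}

\noindent
The conditions (\ref{psi}) do not involve $t$. So by Lemma~\ref{lem:generic}
they have a unique solution $\psi$ on $V$, and this nilpotent map serves for
every $t$.

\begin{definition}\label{def:maps}\rm
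Define the following elements of $\End(V)$:
\begin{align*}
B&=(I-aq\psi)(I-a^{-1}q\psi)^{-1}K, & M&=(I-a^{-1}q\psi)^{-1}K,\\
H&=\sum_{i=0}^d\frac{a^iq^{id}\,\tau_i(A)}{(q^2;q^2)_i}, &
N&=K^{-1}(I-aq\psi)^{-1}.
\end{align*}
Define $B_t,M_t,H_t,N_t$ in the same way, with $A_t$, $at$ in place of $A$, $a$.
\end{definition}

\noindent
From the definition we get
\begin{equation}\label{MN}
(a-a^{-1})M=aK-a^{-1}B,\qquad (a^{-1}-a)N=a^{-1}K^{-1}-aB^{-1}.
\end{equation}
For a tridiagonal pair one has $a^2\ne1$, and \cite{twist} uses (\ref{MN}) to
define $M$ and $N$; the map $M$ goes back to \cite{BC2}.
Definition~\ref{def:maps} remains meaningful when $a^2=1$. Since $\psi$ is
nilpotent, each of $B_t^{\pm1}$, $M_t^{\pm1}$, $N_t^{\pm1}$, $H_t$ is a Laurent
polynomial in $t$.

\begin{lemma}\label{lem:B}
The module $V$ has an $A$-flag $F$ of type $a$, and $B=\langle G,F\rangle$.
\end{lemma}
\begin{proof}
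For every $t$, the map $B_t$ preserves $G_i$ and acts on $G_i/G_{i-1}$ as
$q^{d-2i}$. So $B_t$ is diagonalizable, and $G_i$ is the sum of its first $i+1$
eigenspaces. The projection onto the $q^{d-2i}$-eigenspace is
\[
\Pi_i(t)=\prod_{j\ne i}\frac{B_t-q^{d-2j}I}{q^{d-2i}-q^{d-2j}},
\]
a Laurent polynomial in $t$. Put $\Pi_{-1}=\Pi_{d+1}=0$. For generic $t$,
Lemma~\ref{lem:psi} gives
\begin{align*}
(I-\Pi_{i+1}(t))(A_t-\theta_{d-i}(t)I)\Pi_i(t)&=0,\\
(I-\Pi_{i-1}(t))(A^*_t-\theta^*_i(t)I)\Pi_i(t)&=0.
\end{align*}
By specialization, the eigenspaces of $B$ form an $(a^{-1},b)$-split
decomposition. The result follows.
\end{proof}

\begin{proposition}\label{prop:ident}
The map $H$ is invertible, and the following hold on $V$.
\begin{enumerate}
\item[\rm (i)] $L(X)=H^{-1}XH$ for all $X\in\Oq$.
\item[\rm (ii)] $H^{-1}MH=N$, and
\begin{align*}
H^{-1}KH&=a^{-1}A-a^{-2}K^{-1}, & H^{-1}BH&=aA-a^2B^{-1},\\
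HK^{-1}H^{-1}&=aA-a^2K, & HB^{-1}H^{-1}&=a^{-1}A-a^{-2}B.
\end{align*}
\item[\rm (iii)] Each of the following is an equitable triple:
\begin{align*}
&(aA-a^2K,\ M^{-1},\ K), &&(K^{-1},\ N^{-1},\ a^{-1}A-a^{-2}K^{-1}),\\
&(a^{-1}A-a^{-2}B,\ M^{-1},\ B), &&(B^{-1},\ N^{-1},\ aA-a^2B^{-1}).
\end{align*}
\end{enumerate}
\end{proposition}
\begin{proof}
For a tridiagonal pair with parameters $(a,b)$, our maps agree with those of
\cite{twist}, by Lemma~\ref{lem:psi}, (\ref{MN}) and
\cite[Proposition~3.18]{twist}. In that case (i), (ii), (iii) are proved in
Proposition~3.7, Section~6, Proposition~7.4 of \cite{twist}, respectively.
Moreover, by \cite[Proposition~3.18]{twist} the inverse of $H$ is
\[
H'=\sum_{i=0}^d\frac{a^{-i}q^{-id}\,\tau_i(A)}{(q^{-2};q^{-2})_i}.
\]
Apply these facts to $A_t,A_t^*$ for generic $t$. The map $H'_t$ is a Laurent
polynomial in $t$, so $HH'=I$ by specialization. The equation
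$L(A^*)=H'A^*H$, the equations in (ii), and the three relations for each triple
in (iii) specialize in the same way. Part (i) follows since $H$ commutes with
$A$. The entries of the triples are invertible by (ii).
\end{proof}

\section{The Drinfel'd polynomial}

In this section we attach three invariants to $V$. A tridiagonal pair over an
algebraically closed field has $\dim V^*_0=1$ \cite[Theorem~1.3]{NT}. So
$\dim U_0=1$ by Lemma~\ref{lem:generic}. For $0\le i\le d$ let $\zeta_i$ be the
eigenvalue of $R^{*i}R^i$ on $U_0$. Equivalently,
\begin{equation}\label{zeta}
(A^*-\theta^*_1I)\cdots(A^*-\theta^*_iI)\,\tau_i(A)v=\zeta_iv\qquad(v\in U_0).
\end{equation}
The sequence $\{\zeta_i\}_{i=0}^d$ is called the {\it split sequence}. It is
unchanged by the deformation, and $\zeta_0=1$. Following \cite{aug,drin}, put
$\gamma_i=\prod_{j=1}^i(q^j-q^{-j})^2$ and define the {\it Drinfel'd polynomial}
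\begin{equation}\label{P}
P(\lambda)=\sum_{i=0}^d\frac{(-1)^i\zeta_i}{\gamma_i}\prod_{j=i+1}^d
\bigl(\lambda-abq^{2d-2j}-a^{-1}b^{-1}q^{2j-2d}\bigr).
\end{equation}
This too is unchanged by the deformation. For fixed $ab$, formula (\ref{P}) is a
bijection from the sequences $\{\zeta_i\}_{i=0}^d$ with $\zeta_0=1$ to the monic
polynomials of degree $d$. Using (\ref{diff}) we obtain
\begin{equation}\label{values}
(-1)^d\gamma_d\,P(ab+a^{-1}b^{-1})=\zeta_d,\qquad
(-1)^d\gamma_d\,P(ab^{-1}+a^{-1}b)=\xi,
\end{equation}
where
\[
\xi=\sum_{i=0}^d\zeta_i\prod_{j=i+1}^d(\theta_0-\theta_j)(\theta^*_0-\theta^*_j).
\]
We need two results about tridiagonal pairs.

\begin{lemma}\label{lem:INT}
{\rm (See \cite[Theorem~3.1]{INT}.)}
Assume that neither $\{\theta_i\}_{i=0}^d$ nor $\{\theta^*_i\}_{i=0}^d$ has a
repetition. Then a sequence $\{\zeta_i\}_{i=0}^d$ is the split sequence of a
tridiagonal pair with parameters $(a,b)$ if and only if $\zeta_0=1$,
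$\zeta_d\ne0$, $\xi\ne0$. This pair is unique up to isomorphism.
\end{lemma}

\begin{lemma}\label{lem:D4}
{\rm (See \cite[Sections~1, 7]{drin}.)}
For a tridiagonal pair with parameters $(a,b)$, the polynomial $P$ is unchanged
if we reverse either ordering of eigenspaces, or exchange the two maps.
\end{lemma}

\noindent
Concerning normalization, the polynomial of \cite{drin} takes the value
$(-1)^d\gamma_dP(\lambda)$ at $2(a+a^{-1})(b+b^{-1})+(q^d-q^{-d})^2\lambda$.
This change of variable is preserved by the operations in Lemma~\ref{lem:D4}.

\begin{lemma}\label{lem:alpha}
The minimal polynomials of $A$, $A^*$ on $V$ are $\prod_{i=0}^d(x-\theta_i)$ and
$\prod_{i=0}^d(x-\theta^*_i)$. The scalars $\alpha=a+a^{-1}$ and
$\alpha^*=b+b^{-1}$ depend only on $V$. The admissible pairs are exactly
$(a^{\pm1},b^{\pm1})$, with independent signs.
\end{lemma}
\begin{proof}
We have $\tau_{d+1}(A)=0$ because the decomposition is split. By
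Lemmas~\ref{lem:generic} and \ref{lem:INT}, $\zeta_d\ne0$. So for
$0\ne v\in U_0$, the vectors $\tau_i(A)v=R^iv\in U_i$ $(0\le i\le d)$ are
nonzero, and hence independent. Thus $\tau_{d+1}$ is the minimal polynomial of
$A$. The sum of its roots is $[d+1]_q\,\alpha$, so $V$ determines $\alpha$.
Consequently every $A$-flag has type $a$ or $a^{-1}$, and both types occur by
Lemma~\ref{lem:B}. Exchanging $A$ and $A^*$ gives the corresponding facts about
$A^*$. Now use Proposition~\ref{prop:split}.
\end{proof}

\begin{lemma}\label{lem:P}
The polynomial $P$ does not depend on the admissible pair.
\end{lemma}
\begin{proof}
Let $\zeta'_i(t)$ be the eigenvalue on $U_0=G_0$ of
\[
\prod_{j=1}^i(A^*_t-\theta^*_j(t)I)\prod_{j=0}^{i-1}(A_t-\theta_{d-j}(t)I).
\]
Let $P'_t$ be the polynomial (\ref{P}) formed from $\{\zeta'_i(t)\}$ and the
pair $(a^{-1}t^{-1},bt^{-1})$. Its coefficients are Laurent polynomials in $t$.
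For generic $t$ we have $P'_t=P$ by Lemma~\ref{lem:D4}. By specialization
$P_1'=P$, so $(a^{-1},b)$ and $(a,b)$ give the same polynomial.

Next exchange $A,A^*$ and reverse $\{U_i\}_{i=0}^d$. The admissible pair becomes
$(b^{-1},a^{-1})$, and the split sequence consists of the eigenvalues of
$R^iR^{*i}$ on $U_d$. The resulting polynomial is unchanged by the deformation,
so it equals $P$ by Lemmas~\ref{lem:generic} and \ref{lem:D4}. Combining the two
operations as
$(a,b)\to(b^{-1},a^{-1})\to(b,a^{-1})\to(a,b^{-1})$, we see that inverting $b$
also preserves $P$.
\end{proof}

\section{The main results}

We first compare $A$, $A^*$, $L^{\pm1}(A^*)$ on $V$. By Lemmas~\ref{lem:unique}
and \ref{lem:alpha}, there are unique $A$-flags $F$, $\bar F$ of types $a$,
$a^{-1}$ and unique $A^*$-flags $G$, $\bar G$ of types $b$, $b^{-1}$. Put
\[
G^+=H^{-1}G,\qquad G^-=HG,\qquad \bar G^+=H^{-1}\bar G,\qquad\bar G^-=H\bar G.
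\]
By Proposition~\ref{prop:ident}(i), $G^\pm$ and $\bar G^\pm$ are the
$L^{\pm1}(A^*)$-flags of types $b$ and $b^{-1}$ for the pair $A,L^{\pm1}(A^*)$.
Let $K^\downarrow$, $B^\downarrow$, $M^\downarrow$, $N^\downarrow$ denote the
maps $K,B,M,N$ for the admissible pair $(a,b^{-1})$. The map $H$ is the same for
both pairs. In the diagram below, an arrow from $E$ to $E'$ represents the map
$\langle E,E'\rangle$ of Definition~\ref{def:edge}.

\begin{theorem}\label{thm:main}
Let $V$ be any irreducible $\Oq$-module with $2\le\dim V<\infty$.
\begin{enumerate}
\item[\rm (i)] In the diagram
\[
\begin{array}{ccccc}
 & & F & & \\[3pt]
 & \nearrow & \uparrow & \searrow & \\[3pt]
G^+ & \longrightarrow & G & \longrightarrow & G^- \\[3pt]
 & \searrow & \downarrow & \nearrow & \\[3pt]
 & & \bar F & &
\end{array}
\]
any two flags joined by an arrow are opposite. The corresponding maps are
\begin{align*}
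\langle G,F\rangle&=B, & \langle G,\bar F\rangle&=K,\\
\langle G^+,F\rangle&=aA-a^2B^{-1}, &
\langle G^+,\bar F\rangle&=a^{-1}A-a^{-2}K^{-1},\\
\langle F,G^-\rangle&=a^{-1}A-a^{-2}B, & \langle\bar F,G^-\rangle&=aA-a^2K,\\
\langle G^+,G\rangle&=N, & \langle G,G^-\rangle&=M.
\end{align*}
The same holds with $\bar G,\bar G^\pm$ in place of $G,G^\pm$ and
$K^\downarrow,B^\downarrow,M^\downarrow,N^\downarrow$ in place of $K,B,M,N$.
\item[\rm (ii)] Let $E$ be one of $F$, $\bar F$, and let $(E',E'')$ be one of
\[
(G^-,G),\qquad (G,G^+),\qquad(\bar G^-,\bar G),\qquad(\bar G,\bar G^+).
\]
In all eight cases, $\langle E,E'\rangle$, $\langle E',E''\rangle$,
$\langle E'',E\rangle$ is an equitable triple.
\item[\rm (iii)] The flags $F$, $\bar F$ are opposite if and only if $A$ is
diagonalizable. In this case $F_i\cap\bar F_{d-i}$ is the $\theta_i$-eigenspace
of $A$. The same holds for $G,\bar G$ and $A^*$, and for $G^\pm,\bar G^\pm$ and
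$L^{\pm1}(A^*)$, with $\theta^*_i$ in place of $\theta_i$.
\end{enumerate}
\end{theorem}
\begin{proof}
(i) The first row comes from Proposition~\ref{prop:split} and Lemma~\ref{lem:B}.
The map $H$ is an invertible polynomial in $A$, so it fixes $F$ and $\bar F$.
Conjugate $B$, $K$ and their inverses by $H^{\pm1}$. By
Proposition~\ref{prop:ident}(ii), this gives the second and third rows.

Each of $M$, $N^{-1}$ preserves $G_i$ and acts on $G_i/G_{i-1}$ as $q^{d-2i}$.
So $M=\langle G,E\rangle$ and $N=\langle E',G\rangle$ for some flags $E$, $E'$.
Since $N=H^{-1}MH=\langle H^{-1}G,H^{-1}E\rangle$, we get $E'=G^+$ and $E=G^-$.
This is the fourth row. For the last assertion, replace $(a,b)$ by $(a,b^{-1})$.

(ii) By (i), these are the triples of Proposition~\ref{prop:ident}(iii) for the
pairs $(a,b)$ and $(a,b^{-1})$.

(iii) Suppose that $F,\bar F$ are opposite. Then $A-\theta_iI$ sends
$F_i\cap\bar F_{d-i}$ into $F_{i-1}\cap\bar F_{d-i}=0$, so $A$ is
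diagonalizable. Conversely, suppose that $A$ is diagonalizable. By
Lemma~\ref{lem:alpha} the scalars $\theta_0,\ldots,\theta_d$ are distinct. Since
$A$ acts on $F_i/F_{i-1}$ as $\theta_i$, the space $F_i$ is the sum of the
eigenspaces for $\theta_0,\ldots,\theta_i$. Likewise $\bar F_i$ is the sum of
those for $\theta_d,\ldots,\theta_{d-i}$. The remaining cases follow by
exchanging $A,A^*$ and by conjugating with $H^{\pm1}$.
\end{proof}

\begin{corollary}\label{cor:field}
Let $\F$ be arbitrary, and let $V$ be an irreducible $\Oq$-module with
$2\le\dim V<\infty$ such that the characteristic polynomials of $A$, $A^*$ split
over $\F$. Then $V$ has flags and maps that satisfy
Theorem~{\rm\ref{thm:main}(i)--(iii)}.
\end{corollary}
\begin{proof}
Let $\mathbb E$ be a maximal subfield of the division algebra
$\End_{\Oq}(V)$. It is its own centralizer there, so $V$ is absolutely
irreducible over $\mathbb E$. Consider the irreducible module
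$\overline{\mathbb E}\otimes_{\mathbb E}V$. The eigenvalues of $A$, $A^*$ on it
lie in $\F$. Its diameter is positive, since otherwise $A,A^*$ act as scalars
from $\F$ and $\dim V=1$. So Theorem~\ref{thm:main} applies to it. We have
$a\in\F$ because $q\theta_0-q^{-1}\theta_1=(q^2-q^{-2})q^{d-1}a$, and similarly
$b\in\F$.

It follows that the flags in Lemma~\ref{lem:exist} are defined over
$\mathbb E$. So are their split decomposition and the unique solution $\psi$ of
the linear system (\ref{psi}). By Lemma~\ref{lem:B} and its analog for $A^*$,
all four flags $F,\bar F,G,\bar G$ are defined over $\mathbb E$, and hence so
are all the maps. They are therefore flags and $\F$-linear maps on $V$.
\end{proof}

\noindent
When $A$, $A^*$ are diagonalizable, Corollary~\ref{cor:field} and (\ref{MN})
recover \cite[Theorems~8.1--8.4]{twist}. By Theorem~\ref{thm:main}(iii), the
only edges of those diagrams that can be lost in general are the horizontal
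ones, which stand for the eigenspace decompositions themselves. Irreducibility
cannot be dropped: for $A={\rm diag}(\theta_0,\theta_1)$ and
$A^*={\rm diag}(\theta^*_0,\theta^*_1)$ with $d=1$ and $a^2,b^2\ne1$, the flags
$F$, $G$, $G^\pm$ all coincide.
\medskip

\noindent
Next we consider the $q$-tetrahedron algebra $\boxtimes_q$ of \cite{qtet}, with
its standard generators $x_{ij}$ ($i,j\in\mathbb Z/4\mathbb Z$,
$j-i\in\{1,2\}$).

\begin{theorem}\label{thm:tet}
Let $V$ be as in Theorem~\ref{thm:main}, and assume ${\rm Char}(\F)\ne2$. Then
there exist a polynomial $W$ in $A$ with $W^2=H$, and a $\boxtimes_q$-module
structure on $V$, such that $A=ax_{01}+a^{-1}x_{12}$ and
\[
x_{01}=W^{-1}KW,\qquad x_{12}=WK^{-1}W^{-1},\qquad x_{02}=W^{-1}MW,\qquad
x_{31}=K.
\]
\end{theorem}
\begin{proof}
For a tridiagonal pair with parameters $(a,b)$, this is the first main result of
\cite{tet}; see Sections~1 and 18 there. In that result
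\begin{align*}
W&=\sum_{i=0}^d\frac{(-1)^iq^{i^2}\tau_i(A)}{(q^2;q^2)_i(a^{-1}q^{1-d};q^2)_i},&
W^{-1}&=\sum_{i=0}^d
\frac{(-1)^iq^{-i^2}\tau_i(A)}{(q^{-2};q^{-2})_i(aq^{d-1};q^{-2})_i},
\end{align*}
and the other generators act as $x_{13}=K^{-1}$, $x_{20}=W^{-1}M^{-1}W$,
$x_{23}=x_{20}+W\psi W^{-1}$, $x_{30}=x_{20}+W^{-1}\psi W$. Apply this to
$A_t,A^*_t$ for generic $t$. All the maps involved are rational functions of
$t$. They are regular at $t=1$ if $a$ is not in
$\Sigma=\{q^{1-d},q^{3-d},\ldots,q^{d-1}\}$. In that case the stated equations
and the defining relations of $\boxtimes_q$ hold at $t=1$.

If $a\in\Sigma$ then $-a\notin\Sigma$, since $-1$ is not a power of $q$. Apply
the previous case to $-A,A^*$, which also satisfy (\ref{DG1}), (\ref{DG2}). This
changes the signs of $a$, $R$, $\psi$ and leaves $K$, $M$, $H$ unchanged. The
result follows.
\end{proof}

\noindent
The hypothesis on the characteristic is needed. For (\ref{example}), the map $H$
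is a unipotent Jordan block of size 2, and such a block has no square root in
characteristic 2.
\medskip

\noindent
Finally we give the classification. We now allow $d=0$; in this case $\alpha$,
$\alpha^*$ are the scalars by which $A$, $A^*$ act, and $P=1$.

\begin{theorem}\label{thm:class}
The map $V\mapsto(\alpha,\alpha^*,P)$ is a bijection between the following two
sets:
\begin{enumerate}
\item[\rm (i)] the isomorphism classes of finite-dimensional irreducible
$\Oq$-modules;
\item[\rm (ii)] the triples $(\alpha,\alpha^*,P)$ such that
$\alpha,\alpha^*\in\F$, and $P\in\F[\lambda]$ is monic and coprime to
$\lambda^2-\alpha\alpha^*\lambda+\alpha^2+\alpha^{*2}-4$.
\end{enumerate}
The diameter of $V$ is $d=\deg P$. The Jordan blocks of $A$, $A^*$ on $V$ have
size at most 2. Write $\alpha=a+a^{-1}$ and $\alpha^*=b+b^{-1}$. Then $A$
(resp.\ $A^*$) fails to be diagonalizable if and only if $a^2$ (resp.\ $b^2$)
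equals $q^{2k}$ for an integer $k$ with $|k|<d$.
\end{theorem}
\begin{proof}
The case $d=0$ is clear, so assume $d\ge1$. The assertions about Jordan blocks
and diagonalizability follow from Lemma~\ref{lem:alpha} and (\ref{diff}).

The triple depends only on the isomorphism class of $V$, by
Lemmas~\ref{lem:alpha} and \ref{lem:P}. The quadratic in (ii) has roots
$ab+a^{-1}b^{-1}$ and $ab^{-1}+a^{-1}b$. Since $\zeta_d\ne0$, the first is not a
root of $P$, by (\ref{values}). Applying this to the admissible pair
$(a^{-1},b)$, neither is the second. So the map is well defined.

{\it The map is injective.} Let $V$, $V'$ have the same triple. By
Lemma~\ref{lem:alpha} they have a common admissible pair $(a,b)$, and by
(\ref{P}) their split sequences agree. Choose $t$ generic for both. By
Lemma~\ref{lem:INT} some linear bijection $V\to V'$ intertwines $A_t$ and
$A^*_t$. It matches the first split decompositions, so it intertwines $K$. Since
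$A-A_t$ and $A^*-A^*_t$ are fixed linear combinations of $K^{\pm1}$, it
intertwines $A$ and $A^*$.

{\it The map is surjective.} Take a triple from (ii) with $\deg P=d$. Choose
$a,b$ with $\alpha=a+a^{-1}$, $\alpha^*=b+b^{-1}$, and define
$\{\zeta_i\}_{i=0}^d$ by (\ref{P}). By (\ref{values}), $\zeta_d\ne0$ and
$\xi\ne0$. For all but finitely many $t$, neither $\{\theta_i(t)\}_{i=0}^d$ nor
$\{\theta_i^*(t)\}_{i=0}^d$ has a repetition, and
$P(ab^{-1}t^2+a^{-1}bt^{-2})\ne0$. For such a $t$, Lemma~\ref{lem:INT} and
(\ref{values}) provide a tridiagonal pair with parameters $(at,bt^{-1})$ and
split sequence $\{\zeta_i\}_{i=0}^d$. Deform it by $t^{-1}$. By
Lemma~\ref{lem:deform} we get an $\Oq$-module $Y$ with an $(a,b)$-split
decomposition $\{U_i\}_{i=0}^d$, such that (\ref{zeta}) holds and $U_0=\F v$ for
some $v\ne0$.

As in the construction of tridiagonal pairs in \cite{qrac}, we pass to a
subquotient. Let $V$ be an irreducible quotient of $\Oq v$, and let $\bar v\ne0$
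be the image of $v$. The two flags attached to $\{U_i\}_{i=0}^d$ induce on $V$
an $A$-filtration with parameter $a^{-1}q^d$ and an $A^*$-filtration with
parameter $bq^d$. Both have support contained in $[0,d]$. Let $[r,s]$ be the
support of the first. Then
\begin{equation}\label{kill}
\prod_{j=r}^s(A-\theta_{d-j}I)=0\quad\mbox{on }V.
\end{equation}
Put $\eta(x)=\prod_{j=1}^d(x-\theta_j)$ and
$\eta^*(x)=\prod_{j=1}^d(x-\theta^*_j)$. Induction on the number of factors
gives
$\eta(x)=\sum_{i=0}^d\tau_i(x)\prod_{j=i+1}^d(\theta_0-\theta_j)$. By
(\ref{zeta}) we have
$\eta^*(A^*)\tau_i(A)v=\zeta_i\prod_{j=i+1}^d(\theta^*_0-\theta^*_j)\,v$.
Therefore
\[
\eta^*(A^*)\tau_d(A)\bar v=\zeta_d\bar v\ne0,\qquad
\eta^*(A^*)\eta(A)\bar v=\xi\bar v\ne0.
\]
If $r>0$, then (\ref{kill}) forces $\tau_d(A)=0$ on $V$. If $s<d$, then it
forces $\eta(A)=0$ on $V$. Both are impossible, so $[r,s]=[0,d]$. By
Proposition~\ref{prop:split}, the induced $A^*$-filtration also has length $d$,
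and hence support $[0,d]$. So $V$ has diameter $d$, the pair $(a,b)$ is
admissible for $V$, and $\bar v$ spans component $0$ of the split decomposition.
By (\ref{zeta}), the split sequence of $V$ is $\{\zeta_i\}_{i=0}^d$. Hence $V$
has the given triple.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BG} P.~Baseilhac and A.~M.~Gainutdinov.
FRT presentation of the $q$-Onsager comodule algebra and refined $q$-characters.
arXiv:2611.12874.

\bibitem{BK} P.~Baseilhac and S.~Kolb.
Braid group action and root vectors for the $q$-Onsager algebra.
{\it Transform. Groups} 25 (2020); arXiv:1706.08747.

\bibitem{BC} S.~Bockting-Conrad.
Tridiagonal pairs of $q$-Racah type, the double lowering operator $\psi$, and
the quantum algebra $U_q(\mathfrak{sl}_2)$.
{\it Linear Algebra Appl.} 445 (2014); arXiv:1307.7410.

\bibitem{BC2} S.~Bockting-Conrad.
Some $q$-exponential formulas involving the double lowering operator $\psi$ for
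a tridiagonal pair. arXiv preprint, 2019.

\bibitem{Huang} H.-W.~Huang.
Finite-dimensional irreducible modules of the universal Askey-Wilson algebra.
{\it Comm. Math. Phys.} 340 (2015); arXiv:1210.1740.

\bibitem{INT} T.~Ito, K.~Nomura, and P.~Terwilliger.
A classification of sharp tridiagonal pairs.
{\it Linear Algebra Appl.} 435 (2011); arXiv:1001.1812.

\bibitem{ITT} T.~Ito, K.~Tanabe, and P.~Terwilliger.
Some algebra related to $P$- and $Q$-polynomial association schemes.
In {\it Codes and Association Schemes}, Amer. Math. Soc., 2001.

\bibitem{qtet} T.~Ito and P.~Terwilliger.
The $q$-tetrahedron algebra and its finite dimensional irreducible modules.
{\it Comm. Algebra} 35 (2007); arXiv:math/0602199.

\bibitem{drin} T.~Ito and P.~Terwilliger.
The Drinfel'd polynomial of a tridiagonal pair. arXiv:0805.1465.

\bibitem{qrac} T.~Ito and P.~Terwilliger.
Tridiagonal pairs of $q$-Racah type. {\it J. Algebra} 322 (2009).

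\bibitem{aug} T.~Ito and P.~Terwilliger.
The augmented tridiagonal algebra.
{\it Kyushu J. Math.} 64 (2010); arXiv:0904.2889.

\bibitem{ITsum} T.~Ito and P.~Terwilliger.
The $q$-Onsager algebra. arXiv:0904.2895.

\bibitem{NT} K.~Nomura and P.~Terwilliger.
The structure of a tridiagonal pair.
{\it Linear Algebra Appl.} 429 (2008); arXiv:0802.1096.

\bibitem{terL} P.~Terwilliger.
The Lusztig automorphism of the $q$-Onsager algebra.
{\it J. Algebra} 506 (2018); arXiv:1706.05546.

\bibitem{twist} P.~Terwilliger.
Twisting finite-dimensional modules for the $q$-Onsager algebra $\mathcal O_q$
via the Lusztig automorphism. arXiv:2005.00457.

\bibitem{tet} P.~Terwilliger.
Tridiagonal pairs of $q$-Racah type and the $q$-tetrahedron algebra.
arXiv:2006.02511.

\bibitem{WZ} W.~Wang and W.~Zhang.
Relative braid group symmetries on modified iquantum groups and their modules.
arXiv:2508.12041.

\end{thebibliography}

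\end{document}
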